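# A short proof of the classification of constant mean curvature spheres in homogeneous three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meeks, Mira, Pérez and Ros proved that an immersed sphere of constant mean curvature in a homogeneous three-manifold is determined up to isometry by its mean curvature, and they found the values that occur. We give a short proof of the full theorem. In solvable groups, the key area estimate follows from a Minkowski formula and Gronwall's inequality. In the two remaining groups it follows from a quantitative form of Courant's nodal domain argument.

## 1. Introduction

An *$H$-surface* is a connected immersed surface with a unit normal $N$ and mean curvature vector $HN$, where $H$ is constant. An *$H$-sphere* is a closed $H$-surface of genus zero. The Cheeger constant $\operatorname{Ch}(X)$ of a noncompact manifold $X$ is the infimum of $\operatorname{Area}(\partial\Omega)/\operatorname{Vol}(\Omega)$ over smooth compact domains $\Omega$.

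**Theorem** (Meeks–Mira–Pérez–Ros [13, Theorem 1.1]). *Let $M$ be a homogeneous Riemannian three-manifold with universal cover $X$. Any two spheres in $M$ of the same constant mean curvature differ by an isometry of $M$. Moreover:*

1. *If $X$ is not diffeomorphic to $\mathbb R^3$, then $M$ contains an $H$-sphere for every $H\in\mathbb R$.*
2. *If $X$ is diffeomorphic to $\mathbb R^3$, then $M$ contains an $H$-sphere if and only if $|H|>\operatorname{Ch}(X)/2$.*

### Previous work

Hopf [9] treated Euclidean space. Abresch and Rosenberg [1] treated $\mathbb S^2\times\mathbb R$ and $\mathbb H^2\times\mathbb R$, and later the other spaces with four-dimensional isometry group. Daniel and Mira [5] introduced the method of deforming index-one spheres in $\mathrm{Sol}_3$, and Meeks [11] supplied the missing area estimate there. The method was extended to all three-dimensional Lie groups in [14], which settles $\mathrm{SU}(2)$.

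To my knowledge, the only proof of the general theorem is the one in [13]. Its main task is to bound the area of the spheres while $H$ stays away from $\operatorname{Ch}(X)/2$. It uses laminations of the Gauss sphere to find a periodic limit surface. It then excludes cylindrical limits using Alexandrov embeddedness, Plateau problems, radius estimates for stable minimal surfaces, and a nonvanishing theorem for the flux. The threshold is identified using [12].

### What is new

The statement is that of [13], and the contribution is the proof. It needs none of the ingredients just listed and quotes no result from [5, 11, 12, 13, 14]. There are three main new steps.

- **A differential inequality (§4).** Along the family of spheres, $F=\text{Area}-2H\,\text{Vol}$ satisfies $F'=-2\,\text{Vol}$. In every solvable group a Minkowski formula shows that $F$ controls the area, which gives an effective area estimate. The same identity for $F'$ replaces the use of [12].
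- **Courant's argument on a slit sphere (§5).** In $\widetilde{\mathrm{SL}}(2,\mathbb R)$ we cut the sphere along a curve on which a Jacobi function is exponentially small. This disposes at once of all the difficult limits, periodic or not.
- **Passage to quotients (§6).** An open-orbit argument replaces the construction of a center of symmetry.

The continuity method of §3 is due to [5, 14]; see also [8] for uniqueness. We include short proofs. The idea of using an invariant stable limit as a barrier is from [13], and Cases 1 and 2 in §5 are the parabolicity arguments of [10, 13, 14]. The identity for $F'$ is the mechanism behind Struwe's monotonicity trick [18], used for spheres in [3]. Minkowski formulas arising from dilations are classical, and one for $\mathrm{Nil}_3$ is used in [6] for a different purpose.

### Results quoted

Besides basic elliptic theory, including the maximum principle and unique continuation, we use the following.

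**(T1)** [15, 16] A simply connected homogeneous three-manifold is isometric to $\mathbb S^2(\kappa)\times\mathbb R$ or to a Lie group with a left-invariant metric. The group is $\mathrm{SU}(2)$, $\widetilde{\mathrm{SL}}(2,\mathbb R)$, or a semidirect product $\mathbb R^2\rtimes_D\mathbb R$ with metric $|e^{-zD}dx|^2+dz^2$, where $D$ is a $2\times2$ matrix with $\operatorname{tr}D\ge0$. The last two types are diffeomorphic to $\mathbb R^3$.

**(T2)** [1] For each $H$, the space $\mathbb S^2(\kappa)\times\mathbb R$ contains an $H$-sphere, unique up to $\mathrm{SO}(3)\times\mathbb R$. It is a slice if $H=0$ and a rotational sphere otherwise.

**(T3)** (Courant, Bers, Cheng; see [4]) On a closed surface, a second eigenfunction of a Schrödinger operator has at most two nodal domains. Near a zero at which its gradient also vanishes, the nodal set cuts a disc into at least four sectors of alternating sign.

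**(T4)** (Similarity principle; see [2]) A smooth function on a planar domain that locally satisfies $|\varphi_{\bar\zeta}|\le C|\varphi|$ either vanishes identically or has isolated zeros of positive order.

**(T5)** ([17] and Schauder estimates) A sequence of complete pointed $H_j$-surfaces $\Sigma_j$ through a fixed point of $X$, with uniformly bounded second fundamental forms, subconverges to a complete pointed $H$-surface $\Sigma$. This means that each compact domain of $\Sigma$ *embeds* in $\Sigma_j$ for large $j$, and under these embeddings the immersions converge smoothly.

**(T6)** [7] A complete $H$-surface is stable if and only if its Jacobi operator has a positive supersolution. In particular, stability passes to covering spaces.

## 2. Preliminaries

Until §6, $X$ is one of the Lie groups in (T1), with identity $e$ and Lie algebra $\mathfrak g$. We identify every tangent space of $X$ with $\mathfrak g$ by left translation.

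Let $f:\Sigma\to X$ be an $H$-surface with shape operator $\sigma$, and let $\sigma^\circ$ be the traceless part of $\sigma$. The Jacobi operator is $L=\Delta+q$, where $q=|\sigma|^2+\operatorname{Ric}(N,N)$. Solutions of $Lu=0$ are *Jacobi functions*. Put
$$Q(v,w)=\int\big(\langle\nabla v,\nabla w\rangle-qvw\big),\qquad Q(v)=Q(v,v).$$
An open set is *stable* if $Q\geq 0$ on the Lipschitz functions compactly supported in it. The *index* of a closed surface is the number of negative eigenvalues of $-L$. The min-max principle gives:

**(P)** *On a closed surface of index one there are no Lipschitz functions $v,w$ with $vw\equiv0$, $Q(v)<0$ and $Q(w)<0$.*

### The Gauss map

Under our identification, $N$ becomes a map $G:\Sigma\to\mathbb S^2\subset\mathfrak g$, and $dG_p$ is an endomorphism of $T_p\Sigma=G(p)^\perp$. Let $\Gamma(v,w)=\overline\nabla_vw$ be the Levi-Civita connection on left-invariant fields. Then
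$$dG=-\sigma-\Gamma(\cdot,G).\tag{1}$$
Since $\sigma$ is symmetric,
$$\langle dG(v),w\rangle-\langle dG(w),v\rangle=\langle[v,w],G\rangle.\tag{2}$$

In $\mathrm{SU}(2)$, which has no two-dimensional subalgebra, (2) shows that $dG$ never vanishes. In $\widetilde{\mathrm{SL}}(2,\mathbb R)$, which is unimodular, left-invariant fields are divergence free, so (1) gives $\operatorname{tr}dG=-2H$.

For $a\in\mathfrak g$ let $K_a$ be the right-invariant field equal to $a$ at $e$. It is a Killing field, nowhere zero if $a\ne0$, and $u_a=\langle K_a,N\rangle$ is a Jacobi function. Along $f$, the field $K_a$ is represented by $k=\operatorname{Ad}_{f^{-1}}a$, and $dk(v)=-[v,k]$. Differentiating $u_a=\langle k,G\rangle$ and using (2), we get
$$\nabla u_a=dG(K_a)\quad\text{at every zero of }u_a.\tag{3}$$

### Height functions

In $\mathbb R^2\rtimes_D\mathbb R$, the *height function* is the coordinate $z$, and we put $m=\frac12\operatorname{tr}D$.

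In $\widetilde{\mathrm{SL}}(2,\mathbb R)$, put $m=0$. Each two-dimensional subalgebra generates a closed subgroup $B$, isomorphic to the group of increasing affine maps of the line, and $B\backslash X\cong\mathbb R$ by the Iwasawa decomposition. Since $B$ acts by isometries, we obtain a Riemannian submersion $z:X\to\mathbb R$ with fibres $Bx$. We call it the *height function* of the subalgebra.

In both cases $|\overline\nabla z|=1$. The level sets are left translates of subgroups (note that $Bx=x\cdot x^{-1}Bx$), so they have constant Gauss map. By (1), their second fundamental forms are uniformly bounded. Their mean curvature with respect to $\overline\nabla z$ is $m$.

On an $H$-surface put $n=\langle N,\overline\nabla z\rangle$, so that $n^2+|\nabla z|^2=1$. We have $\Delta z=2Hn-2m-\overline\nabla^2z(N,N)$ and $\overline\nabla^2z(\overline\nabla z,\cdot)=0$. Hence, with $C=C(X)$,
$$|\Delta z-2Hn+2m|\le C|\nabla z|^2.\tag{4}$$

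### Barriers

Call $h\ge0$ a *barrier value* if there exist:

- an open set $U\subset X$ that contains a left translate of every compact set;
- a submersion $\rho:U\to\mathbb R$ whose level sets are diffeomorphic to $\mathbb R^2$ and have mean curvature $h$ with respect to $\xi=\overline\nabla\rho/|\overline\nabla\rho|$.

Taking $\rho=z$ shows that $m$ is a barrier value whenever $X\cong\mathbb R^3$.

**Lemma 1.** *If $h$ is a barrier value, then $2h\le\operatorname{Ch}(X)$, and every closed $H$-surface has $|H|>h$.*

*Proof.* We have $\operatorname{div}\xi=-2h$. Translating a compact domain into $U$ and applying the divergence theorem gives the first claim.

Translate a closed $H$-surface into $U$, and orient it so that $N=\xi$ at a minimum point of $\rho\circ f$. If $H\le h$, the strong maximum principle shows that the set of minimum points with $N=\xi$ is open and closed. Then $f$ immerses a closed surface in a plane, which is impossible. ∎

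## 3. Spheres of index one

A nowhere zero field cannot be everywhere tangent to a sphere, so $a\mapsto u_a$ is injective on any $H$-sphere. Thus $0$ is a multiple eigenvalue of $L$, and the index is at least one.

**Lemma 2.** *Let $S$ be an $H$-sphere of index one.*

- (a) *No nonzero Jacobi function vanishes together with its gradient at a point, and $\ker L=\{u_a:a\in\mathfrak g\}$.*
- (b) *$G$ is a diffeomorphism, $\det dG>0$, and $\int_S\det dG=4\pi$.*
- (c) *$|\sigma|+|dG|\le C(1+|H|)$, where $C=C(X)$.*

*Proof.* (a) A nonzero Jacobi function is a second eigenfunction. At a critical zero, take four consecutive sectors as in (T3). If the first and third lie in the same nodal domain, a Jordan curve through them separates the second from the fourth. So there are at least three nodal domains, a contradiction. It follows that $\dim\ker L\le3$, so the $u_a$ fill the kernel.

(b) By (3) and (a), $G$ is a local diffeomorphism, hence a diffeomorphism. Its degree is $+1$ because $TS=G^*T\mathbb S^2$ as oriented bundles.

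(c) If a $2\times2$ matrix has positive determinant, its traceless symmetric part is smaller in norm than its conformal part. Applied to (1), this gives $|\sigma^\circ|\le2|H\,\mathrm{Id}+\Gamma(\cdot,G)|$. ∎

**Lemma 3.** *If $S$ is an $H$-sphere of index one, then every $H$-sphere is a left translate of $S$.*

*Proof.* For $\nu\in\mathbb S^2$ let $\alpha(\nu)$ be the traceless shape operator of $S$ at $G_S^{-1}(\nu)$. On any $H$-surface $\Sigma$ define the traceless symmetric tensor $T=\sigma^\circ-\alpha\circ G$.

The Codazzi equation expresses $\operatorname{div}\sigma^\circ$ through $\operatorname{Ric}(N,\cdot)$, hence as a function of $G$ alone. The connection of $T\Sigma=G^*T\mathbb S^2$ is the pulled-back connection plus the tangential part of $\Gamma$. So $\operatorname{div}(\alpha\circ G)$ is affine in $dG$, with coefficients depending only on $G$. By (1), $dG$ is in turn affine in $T$. Therefore
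$$\operatorname{div}T=\beta_0(G)+\beta_1(G)T,$$
where $\beta_0,\beta_1$ are smooth tensors on $\mathbb S^2$ that do not depend on $\Sigma$. On $S$ we have $T=0$ and $G$ is onto, so $\beta_0=0$.

Write $T=\operatorname{Re}(\varphi\,d\zeta^2)$ in a conformal coordinate. The last equation gives $|\varphi_{\bar\zeta}|\le C|\varphi|$ locally. On a sphere, the orders of the zeros of a quadratic differential with isolated zeros add up to $-4$. So if $\Sigma$ is a sphere, (T4) forces $T\equiv0$.

By (1), the differential of $\Psi=G_S^{-1}\circ G:\Sigma\to S$ is then the identity of $G^\perp$. Thus $\Psi$ is a diffeomorphism, and $f$ and $f_S\circ\Psi$ pull back the Maurer–Cartan form to the same form. Hence they differ by a left translation. ∎

**Lemma 4.** *The set $I$ of those $H$ for which an index-one $H$-sphere $S_H$ exists is open and contains all large $H$. Locally on $I$, the sphere $S_H$ can be chosen to depend smoothly on $H$.*

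*Proof.* Let $H_0\in I$. For small $w\in C^{2,1/2}(S_{H_0})$ orthogonal to $\ker L$, let $\mathcal H_w$ and $N_w$ be the mean curvature and normal of the normal graph of $w$. Consider the equation
$$\mathcal H_w-H-\langle K_a,N_w\rangle=0.$$
At $(w,a,H)=(0,0,H_0)$ its linearization in $(w,a)$ is $\frac12Lw-u_a$. By Lemma 2(a) this is an isomorphism onto $C^{0,1/2}$. So there is a solution $(w,a)$ depending smoothly on $H$ near $H_0$.

On the graph, $\int\mathcal H_w\langle K_a,N_w\rangle=0$ because $K_a$ preserves area. Also $\int\langle K_a,N_w\rangle=0$, because $K_a$ is divergence free and $H_2(X)=0$. Multiplying the equation by $\langle K_a,N_w\rangle$ and integrating shows that this function vanishes. Hence $\mathcal H_w=H$.

At $H_0$ the eigenvalues of $-L$ satisfy $\lambda_1<0<\lambda_5$. This persists nearby, where the nullity is still at least three. So the index remains one.

For large $H$, pull the metric back to the ball of radius $2$ in $\mathfrak g$ by $x\mapsto\exp(\varepsilon x)$ and divide it by $\varepsilon^2$. These metrics extend smoothly to the Euclidean metric at $\varepsilon=0$, and the pullbacks of the fields $\varepsilon K_a$ extend to the constant fields. The Euclidean unit sphere has index one and kernel $\{\langle a,N\rangle\}$. The same argument, with $H=1$ and parameter $\varepsilon$, gives $1/\varepsilon\in I$ for small $\varepsilon>0$. ∎

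From now on, **$(h,\infty)$ denotes the component of $I$ that contains all large $H$**, and $A(H)$ denotes the area of $S_H$. By Lemmas 3 and 4, $A$ is a well-defined smooth function. We claim that
$$h>-\infty\quad\Longrightarrow\quad A(H)\to\infty\ \text{ as }H\downarrow h.\tag{5}$$
Otherwise Lemma 2(c) and (T5) give a complete limit with finite area and bounded $\sigma$. It is therefore compact, so it is an $h$-sphere, and its index is at most one. Then $h\in I$, which is impossible because $I$ is open.

## 4. The differential inequality and the solvable groups

In this section $X\cong\mathbb R^3$, so $h\ge m\ge0$ by Lemma 1. Let $V(H)$ be the algebraic volume enclosed by $S_H$. This is the integral over $S_H$ of a primitive of the volume form, with $-N$ as outer normal. The first variation formulas give $A'=2HV'$. Therefore
$$F:=A-2HV\qquad\text{satisfies}\qquad F'=-2V.\tag{6}$$

**Lemma 5.** *No inequality $|V|\le CF$, with $C>0$ constant, holds on an interval $(h,h+\varepsilon)$.*

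*Proof.* It would give $|F'|\le2CF$. By Gronwall's inequality, $F$ would be bounded near $h$. Then $V$ and $A=F+2HV$ would be bounded too, contradicting (5). ∎

**Corollary 6.** $\operatorname{Ch}(X)\le2h$.

*Proof.* The winding number $\omega$ of $S_H$ is a compactly supported integer-valued function on $X$. Its integral is $V$ and its total variation is at most $A$. By smoothing and the coarea formula,
$$\operatorname{Ch}(X)\,|V|\le\operatorname{Ch}(X)\int_X|\omega|\le A.$$
Thus $F\ge(\operatorname{Ch}(X)-2H)|V|$. If $\operatorname{Ch}(X)>2h$, this contradicts Lemma 5. ∎

**Proposition 7.** *If $X=\mathbb R^2\rtimes_D\mathbb R$, then $h=m$. In particular, $h$ is a barrier value.*

*Proof.* Let $g$ be the metric and let $Y=x_1\partial_{x_1}+x_2\partial_{x_2}$. Then $\mathcal L_Yg=2(g-dz^2)$. So the divergence of $Y$ is $2$ in $X$ and $2-|\nabla z|^2$ along $S_H$. Hence
$$\int_{S_H}(2-|\nabla z|^2)=-2H\int_{S_H}\langle Y,N\rangle=4HV,$$
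that is,
$$F=\frac12\int_{S_H}|\nabla z|^2.\tag{7}$$
In particular $0\le F\le A/2$, and so $0<2HV\le A$.

The field $\partial_z$ is left-invariant, so $\langle\nabla n,\nabla z\rangle=\langle dG(\nabla z),\nabla z\rangle$. By (4), Lemma 2(c) and $n^2=1-|\nabla z|^2$,
$$\operatorname{div}(n\nabla z)=n\Delta z+\langle dG(\nabla z),\nabla z\rangle\ \ge\ 2(H-m)-C(1+H)|\nabla z|^2.$$
Integrating and using (7), we obtain
$$(H-m)A\le C(1+H)F.\tag{8}$$
If $h>m$, then $|V|\le A/(2h)\le C'F$ near $h$, contradicting Lemma 5. ∎

*Remark.* The estimate is effective. By (6) and (8),
$$-(\log F)'\le\frac{C(1+H)}{H(H-m)}.$$
For $m<H\le m+1$ this gives $A\le C(H-m)^{-C}$ if $m>0$, and $A\le e^{C/H}$ if $m=0$, with $C=C(X)$.

## 5. The groups $\mathrm{SU}(2)$ and $\widetilde{\mathrm{SL}}(2,\mathbb R)$

**Proposition 8.** *If $X=\mathrm{SU}(2)$, then $h=-\infty$. If $X=\widetilde{\mathrm{SL}}(2,\mathbb R)$, then $h$ is a barrier value.*

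The proof occupies this section. In $\mathrm{SU}(2)$ we assume, for a contradiction, that $h$ is finite. In $\widetilde{\mathrm{SL}}(2,\mathbb R)$ we may assume $h>0$, since $h\geq0$ and $0$ is a barrier value. In both cases $dG$ is nowhere zero on any $h$-surface, by §2.

### 5.1. A test function

Let $u$ be a Jacobi function on some surface, and put $u^\pm=\max(\pm u,0)$. A *crossing* of $u$ is a closed coordinate rectangle $R$ such that $\partial_1u\ne0$ on $R$ and $u$ has opposite strict signs on the left and right sides of $R$.

Every zero with $\nabla u\ne0$ lies inside a crossing. The sets $R\cap\{u>0\}$ and $R\cap\{u<0\}$ are connected, and $R$ remains a crossing under $C^1$-small changes of $u$.

The function $u^+$ is not $C^1$ inside $R$, so it is not a weak solution of the Jacobi equation there. Choose $\psi\in C_c^\infty(\operatorname{int}R)$ with $Q(u^+,\psi)<0$. After multiplying $\psi$ by a small positive constant,
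$$\delta(u,\psi):=-2Q(u^+,\psi)-Q(\psi)>0.$$
Note that $Q(u^-,\psi)=Q(u^+,\psi)$, since $u^+-u^-=u$.

Now let $Z$ be a closed set, possibly empty. Let $\eta$ be a compactly supported Lipschitz function that vanishes near $Z$ and equals $1$ on $R$. Let $W$ be a component of $\{u\ne0\}\setminus Z$ that meets $R$. Then
$$v=\eta|u|\mathbf 1_W+\psi$$
is Lipschitz, vanishes outside $W\cup R$, and satisfies
$$Q(v)=\int_Wu^2|\nabla\eta|^2-\delta(u,\psi).\tag{9}$$
Indeed, testing $Lu=0$ against $\eta^2u\mathbf 1_W$ gives $Q(\eta|u|\mathbf 1_W)=\int_Wu^2|\nabla\eta|^2$, and on $R$ the function $\eta|u|\mathbf 1_W$ equals $u^+$ or $u^-$.

### 5.2. An invariant limit

Take $H_j\downarrow h$ and put $S_j=S_{H_j}$. These spheres have uniformly bounded Gauss curvature, and their areas diverge by (5). So their intrinsic diameters diverge.

After passing to a subsequence, $S_j$ contains $j+1$ disjoint intrinsic balls of radius $j$. By (P), at most one of them is unstable. By Lemma 2(b), one of the stable ones has $\int\det dG\le4\pi/j$. Translate its center to $e$ and apply (T5). The limit $f:\Sigma\to X$ is a complete, noncompact, stable $h$-surface with bounded $\sigma$ and $\det dG\equiv0$.

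**Lemma 9.** *There is $a\neq0$ with $u_a\equiv0$ on $\Sigma$.*

*Proof.* Choose a basis of $\mathfrak g$ whose Jacobi functions $u_1,u_2,u_3$ satisfy $u_3>0$ on a small disc. Put $w_i=u_i/u_3$ for $i=1,2$. Then $\operatorname{div}(u_3^2\nabla w_i)=0$.

By (3) and $\det dG=0$, at each point some nontrivial combination of $u_1,u_2,u_3$ vanishes together with its gradient. So $dw_1$ and $dw_2$ are everywhere linearly dependent. Either $w_1$ is constant, or on a smaller disc $dw_1\ne0$ and $w_2=\theta(w_1)$ for a smooth function $\theta$. In the second case the two equations give $\theta''(w_1)|\nabla w_1|^2=0$, so $\theta$ is affine.

In either case some $u_a$ with $a\ne0$ vanishes on an open set, and hence everywhere. ∎

Thus $K_a$ induces a nowhere zero Killing field on $\Sigma$. Its flow $\phi_t$ satisfies $f\circ\phi_t=\exp(ta)f$ and $G\circ\phi_t=G$. Let $c(s)$ be a unit-speed geodesic orthogonal to this field at one point, and hence at every point. The map $(s,t)\mapsto\phi_t(c(s))$ pulls the metric back to the complete metric
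$$ds^2+r(s)^2dt^2,\qquad r=|\operatorname{Ad}_{f^{-1}}a|,\qquad |r'|\le Cr.$$
So this map is the universal covering $\mathbb R^2\to\Sigma$. By (T6), the cover is stable.

In $\mathfrak{sl}(2,\mathbb R)$, the element $a$ is *elliptic*, *nilpotent* or *hyperbolic* according as the Killing form is negative, zero or positive on it.

**Case 1: $X=\mathrm{SU}(2)$, or $a$ is elliptic and $r$ is bounded.** Here $\operatorname{Ad}_{f^{-1}}$ stays in a compact subset of $\mathrm{GL}(\mathfrak g)$. For elliptic $a$, this holds because the orbit of $a$ under $\operatorname{Ad}(X)=\mathrm{SO}_0(2,1)$ is a closed sheet of a hyperboloid and the stabilizer is compact.

Hence all the $u_b$ are bounded, and $r$ lies between two positive constants. The cover is then bi-Lipschitz to the Euclidean plane. So it carries logarithmic cutoffs $\eta$, equal to $1$ on any given compact set, with $\int|\nabla\eta|^2$ arbitrarily small.

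Since $dG\ne0$, equation (3) shows that some $u_b$ has a crossing. Formula (9) with $Z=\emptyset$ now contradicts stability. So Case 1 does not occur, and Proposition 8 is proved for $\mathrm{SU}(2)$.

From now on $X=\widetilde{\mathrm{SL}}(2,\mathbb R)$. Suppose $a$ is elliptic. By Case 1 there are points $p_i$ with $r(p_i)\to\infty$. The translate $f(p_i)^{-1}f$ is tangent to $K_{a_i}$, where
$$a_i=\operatorname{Ad}_{f(p_i)^{-1}}a\,/\,r(p_i).$$
The $a_i$ are unit vectors on which the Killing form tends to zero. By (T5), a subsequence of these translates, based at $p_i$, converges to a complete stable $h$-surface invariant under a nonzero nilpotent element. We replace $\Sigma$ by this surface, with coordinates $(s,t)$ as above.

We are left with two possibilities:

- $a$ is nilpotent and $\Sigma$ is complete and stable;
- $a$ is hyperbolic and $\Sigma$ is the original limit of the spheres $S_j$.

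### 5.3. Counting zeros

If $a$ is nilpotent, choose $b$ with $[a,b]=a$ and put $\lambda=0$. If $a$ is hyperbolic, scale it so that $\operatorname{ad}_a$ has eigenvalues $0,\pm1$, and choose $b\neq0$ with $[a,b]=-\lambda b$. Here either choice $\lambda=\pm1$ is allowed. In all cases $\operatorname{Ad}_{\exp(-ta)}b\equiv e^{\lambda t}b$ modulo $\mathbb Ra$. So $u=u_b$ satisfies
$$u\circ\phi_t=e^{\lambda t}u.\tag{10}$$

Let $z$ be the height function of the subalgebra spanned by $a$ and $b$. On the cover, $z$ depends only on $s$. Put $y=dz/ds$. Then $\Delta z=y'+(r'/r)y$ and $n^2=1-y^2$, so (4) gives $|y'-2hn|\le C|y|$. Hence there is $\varepsilon\in(0,h)$ such that
$$|y'|\ge h\quad\text{wherever }|y|\le\varepsilon.\tag{11}$$

The fields $K_a,K_b$ span the tangent planes of the level sets of $z$, and $N=\pm\,\partial_s\times K_a/r$. Therefore
$$u=\pm\frac{|K_a\times K_b|}{r}\,y.$$
So the zero set of $u$ consists of the lines $s=\text{const}$ on which $y=0$. By (11), $\partial_su\ne0$ on these lines.

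**Lemma 10.** *The function $y$ has at most two zeros.*

*Proof.* **Case 2: $a$ is nilpotent.** By (10), $u$ depends only on $s$. Suppose $y$ has two consecutive zeros. Let $W$ be the strip between them in the cover, and let $R$ be a crossing on its boundary.

Take $Z=\emptyset$. Take $\eta$ equal to $\chi(t/\ell)$ on $W\cup R$, where $\chi$ is a fixed bump function equal to $1$ near $0$. Then $\int_Wu^2|\nabla\eta|^2=O(1/\ell)$. For large $\ell$, formula (9) contradicts stability.

**Case 3: $a$ is hyperbolic.** The deck transformations of $\mathbb R^2\to\Sigma$ preserve $\partial_t$, the metric and the orientation, so they are translations. No nontrivial one has the form $(0,t_0)$, because $\exp(t_0a)\ne e$ for $t_0\neq0$. Since $\Sigma$ is noncompact, it is either the plane $\mathbb R^2$ or a cylinder $\mathbb R^2/\mathbb Z(s_0,t_0)$ with $s_0\ne0$.

We regard compact subsets of $\Sigma$ as subsets of $S_j$ for large $j$, as in (T5). Let $u_j$ denote the Jacobi function $u_b$ of $S_j$, so that $u_j\to u$ smoothly on compact sets.

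> **Claim.** Let $Z\subset\Sigma$ be compact, let $R\subset\Sigma$ be a crossing of $u$, and put $R_T=\phi_T(R)$. If $\lambda T$ is large enough, then the following holds for all large $j$. For every component $W$ of $\{u_j\ne0\}\setminus Z$ in $S_j$ that meets $R_T$, there is a Lipschitz function on $S_j$ that vanishes outside $W\cup R_T$ and has $Q<0$.

To prove the Claim, fix a smooth function $\eta$ on $\Sigma$ that vanishes near $Z$ and equals $1$ outside a compact set. Fix $\psi$ supported inside $R$ with $\delta(u,\psi)>0$, and put $\psi_T=e^{\lambda T}\psi\circ\phi_{-T}$. If $\lambda T$ is large, then $\eta=1$ on $R_T$ and, by (10),
$$\delta(u,\psi_T)=e^{2\lambda T}\delta(u,\psi)>\int_\Sigma u^2|\nabla\eta|^2.$$
Fix such a $T$, and extend $\eta$ by $1$ to $S_j$. Both sides of the inequality are integrals over a fixed compact set. They vary continuously with $u$ and the immersion, since $Q(u^+,\psi_T)=-\int u^+L\psi_T$. So for large $j$ the inequality holds for $u_j$ on $S_j$, and $R_T$ is a crossing of $u_j$. Formula (9) on $S_j$ proves the Claim.

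*Suppose $\Sigma$ is a cylinder.* Let $Z$ be the circle covered by the line $\mathbb R(s_0,t_0)$. For each choice $\lambda=\pm1$, the corresponding height $z$ is periodic in $s$. So $y$ has a zero and $u$ has a crossing.

Apply the Claim twice, with $\lambda=1$, $T\gg0$ and with $\lambda=-1$, $T\ll0$. The two rectangles $R_T$ lie on opposite sides of $Z$. Since $Z$ separates the sphere $S_j$, the two resulting functions live in different components of $S_j\setminus Z$. This contradicts (P).

*Hence $\Sigma=\mathbb R^2$.* Replacing $a$ by $-a$ if necessary, take $\lambda=1$. Suppose $y$ has three consecutive zeros $s_1<s_2<s_3$. For small $d\in(0,1)$, the rectangles $R^i=[s_i-d,s_i+d]\times[0,1]$ are disjoint crossings. Take the slit
$$Z=[s_1-1,s_3+1]\times\{0\},$$
and choose $T>0$ so that the Claim applies to all three rectangles. Put
$$J_0=\{s_1-d\},\quad J_1=[s_1+d,s_2-d],\quad J_2=[s_2+d,s_3-d],\quad J_3=\{s_3+d\}.$$
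The function $u$ has alternating strict signs on the four compact sets $J_i\times[0,T+1]$. So does $u_j$ for large $j$. Let $W_i$ be the component of $\{u_j\ne0\}\setminus Z$ that contains $J_i\times(0,T+1]$. The two halves of $R^i_T\cap\{u_j\neq0\}$ lie in $W_{i-1}$ and $W_i$.

We cannot have both $W_0=W_2$ and $W_1=W_3$. Indeed, $S_j$ cut open along $Z$ is a disc, and these equalities would give two disjoint arcs in it joining interlaced pairs of boundary points.

So $W_i\ne W_{i+2}$ for $i=0$ or $i=1$. Both differ from $W_{i+1}$, on which $u_j$ has the opposite sign. Hence the sets
$$W_i\cup R^{i+1}_T\qquad\text{and}\qquad W_{i+2}\cup R^{i+2}_T$$
are disjoint. By the Claim, each carries a function with $Q<0$. This contradicts (P). ∎

### 5.4. The barrier

By Lemma 10 there is $s_*$ such that $y\ne0$ on $[s_*-1,\infty)$. By (11), any point where $|y|\le\varepsilon$ lies within distance $\varepsilon/h<1$ of a zero of $y$. So $|y|>\varepsilon$ on $(s_*,\infty)$, and $s\mapsto z(f(s,0))$ maps this interval diffeomorphically onto an open half-line $J$.

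Let $B$ be the subgroup generated by $a$ and $b$. One of $a,b$ spans its derived algebra, so $(\rho,t)\mapsto\exp(\rho b)\exp(ta)$ is a diffeomorphism $\mathbb R^2\to B$. Consequently
$$(\rho,s,t)\longmapsto\exp(\rho b)f(s,t)=\exp(\rho b)\exp(ta)f(s,0)$$
is a diffeomorphism from $\mathbb R\times(s_*,\infty)\times\mathbb R$ onto $U=z^{-1}(J)$.

The set $U$ contains arbitrarily large balls, and hence a left translate of every compact set. The level sets of $\rho$ are left translates of the half-plane $f(\{s>s_*\})$. After changing the sign of $\rho$ if necessary, they have mean curvature $h$ with respect to $\overline\nabla\rho/|\overline\nabla\rho|$. So $h$ is a barrier value, and Proposition 8 is proved. ∎

## 6. Proof of the Theorem

**Simply connected spaces.** Reversing the normal changes $H$ to $-H$ and preserves the index.

If $X=\mathrm{SU}(2)$, Proposition 8 gives an index-one $H$-sphere for every $H$.

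If $X\cong\mathbb R^3$, then $h$ is a barrier value by Propositions 7 and 8. Lemma 1 and Corollary 6 give $2h=\operatorname{Ch}(X)$. There is an index-one $H$-sphere whenever $|H|>h$, and by Lemma 1 there is no $H$-sphere when $|H|\le h$.

In both cases Lemma 3 shows that every $H$-sphere has index one, and that any two $H$-spheres differ by a left translation. The space $\mathbb S^2(\kappa)\times\mathbb R$ is covered by (T2).

**Quotients.** Spheres in $X$ project to $M$, and spheres in $M$ lift to $X$. This proves statements 1 and 2.

For uniqueness, let $\mathfrak p$ be the Lie algebra of the lifts to $X$ of Killing fields of $M$. Since $M$ is homogeneous, $\mathfrak p$ spans every tangent space of $X$. The group $P$ generated by $\mathfrak p$ consists of lifts of isometries of $M$. So it suffices to show that any two $H$-spheres in $X$ differ by an element of $P$.

Suppose $X=\mathbb S^2(\kappa)\times\mathbb R$. Then $\mathfrak p\subset\mathfrak{so}(3)\oplus\mathbb R$ projects onto both factors. It contains $[\mathfrak p,\mathfrak p]=\mathfrak{so}(3)$, so $P=\mathrm{SO}(3)\times\mathbb R$, and (T2) applies.

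Otherwise $X$ is a Lie group. Let $S$ be an $H$-sphere in $X$, and put
$$E=\{\langle K,N\rangle:K\in\mathfrak p\}\subset\ker L.$$
The functions in $E$ have no common zero. We claim that $E=\ker L$.

If not, $E$ lies in the span of two independent Jacobi functions $u_1,u_2$, which then have no common zero. Since $S$ is simply connected, $u_1+iu_2=\mu e^{i\theta}$ with smooth real functions $\mu>0$ and $\theta$. Let $p$ be a maximum point of $\theta$. The nonzero Jacobi function
$$u_2\cos\theta(p)-u_1\sin\theta(p)=\mu\sin(\theta-\theta(p))$$
vanishes at $p$ together with its gradient. This contradicts Lemma 2(a).

So every Killing field of $X$ is the sum of a field in $\mathfrak p$ and a Killing field tangent to $S$. By the implicit function theorem, every isometry of $X$ near the identity is an isometry preserving $S$ followed by an element of $P$. In particular, for $x\in X$ near $e$, the translate $xS$ lies in the $P$-orbit of $S$.

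This holds for every $H$-sphere. Hence the equivalence relation on $X$ given by "$xS$ and $x'S$ lie in the same $P$-orbit" has open classes. As $X$ is connected, there is only one class. Every $H$-sphere is of the form $xS$, so the proof is complete. ∎
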